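# A short martingale proof of the Chakraborty–Chaudhuri theorem on high-dimensional mean and spatial-rank tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty and Chaudhuri showed that, for fixed sample sizes and ρ-mixing coordinates, the Chen–Qin mean statistic and the spatial-rank statistic have the same Gaussian limit and the same limiting power as the dimension grows. We give a short proof that quotes no theorem about mixing sequences. The proof also finds the exact range of mean shifts for which the rank limit holds, and it shows that equality of powers needs only second moments.

## 1. The theorem

For a stationary sequence $(Z_k)$, let $\rho(q)$ be the maximal correlation between square-integrable functions of a past $(Z_k)_{k\le l}$ and a future $(Z_k)_{k\ge l+q}$. Call the sequence *admissible* if it is centred and strictly stationary, has finite variance, and satisfies $\sum_j\rho(2^j)<\infty$.

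Fix $m,n\ge2$. The data are independent vectors in $\mathbb R^d$,
$$X_i=\mu_1+V_i\quad(i\le m),\qquad Y_j=\mu_2+W_j\quad(j\le n).$$
The $V_i$ are copies of the first $d$ terms of one admissible sequence, and the $W_j$ are copies of the first $d$ terms of another. Their coordinate variances are $\sigma_1^2,\sigma_2^2>0$ and their covariance matrices are $\Sigma_1,\Sigma_2$. The shift $\mu=\mu_2-\mu_1$ may depend on $d$. Put
$$M=|\mu|^2,\qquad s^2=\sigma_1^2+\sigma_2^2,\qquad
\Gamma=\frac{2\operatorname{tr}\Sigma_1^2}{m(m-1)}+\frac{2\operatorname{tr}\Sigma_2^2}{n(n-1)}+\frac{4\operatorname{tr}\Sigma_1\Sigma_2}{mn}.$$
Let $S(x)=x/|x|$, with $S(0)=0$, and let $\operatorname{Av}$ denote the average over $i\ne i'$ and $j\ne j'$. The two statistics are
$$T_{CQ}=\operatorname{Av}\langle Y_j-X_i,\,Y_{j'}-X_{i'}\rangle,\qquad
T_{WMW}=\operatorname{Av}\langle S(Y_j-X_i),\,S(Y_{j'}-X_{i'})\rangle.$$
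The level-$\alpha$ tests reject when $T_{CQ}$, respectively $ds^2T_{WMW}$, exceeds $z_\alpha\sqrt\Gamma$, where $\Phi(z_\alpha)=1-\alpha$.

**Theorem.** Let $d\to\infty$.

**(a)** If $\mu^\top(\Sigma_1+\Sigma_2)\mu=o(\operatorname{tr}(\Sigma_1^2+\Sigma_2^2))$, then $(T_{CQ}-M)/\sqrt\Gamma\Rightarrow\mathcal N(0,1)$.

**(b)** Suppose the coordinates have finite fourth moments. Then
$$(ds^2T_{WMW}-M)/\sqrt\Gamma\Rightarrow\mathcal N(0,1)\quad\text{if and only if}\quad M=o(d^{3/4}).$$
With $ds^2+M$ in place of $ds^2$, the convergence holds whenever $M=o(d)$.

**(c)** If $M/\sqrt\Gamma\to c\in[0,\infty]$, then the powers of both tests tend to $\Phi(c-z_\alpha)$.

### Previous work

Chen and Qin [4] introduced $T_{CQ}$, and Wang, Peng and Li [13] introduced a one-sample spatial-sign analogue. Both papers let the sample size grow. Li [10] gives fixed-sample limits for mean-based statistics.

The fixed-sample comparison of means and ranks is the main result of Chakraborty and Chaudhuri [3, Theorems 2.1 and 2.2]. Theirs is the only proof I know. It rests on three results about mixing:

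- the central limit theorem for ρ-mixing sequences [11, Theorem 4.0.1];
- a strong law with a rate for such sequences [11, Theorem 8.2.2];
- the tensorization of maximal correlation [2, Theorem 5.2(b)].

It combines these with the variance formula of [4] and a nested decomposition into remainder terms.

They assume fourth moments, the hypothesis of (a), and $M=o(d^{1/2+\epsilon})$ "for some $\epsilon>0$". **For the rank limit this must be read with $\epsilon\le1/4$.** Their bound on the remainder $T^{(4)}_{WMW}$ is $o(d^{2\epsilon-1/2})$, and by (b) the restriction is necessary. For example, i.i.d. Gaussian coordinates with $M=d^{4/5}$ satisfy the printed hypotheses but not the conclusion. The theorem above therefore contains their Theorem 2.2 in full, and their Theorem 2.1 in every case in which it is true. I refer throughout to the arXiv version of [3] and have not compared it with the journal text.

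### What is new

The simplification comes from using the product structure of $\langle Z,Z'\rangle=\sum_kZ_kZ'_k$. If $Z'$ is independent of $Z$ and its covariance matrix has bounded norm, then changing each $Z_k$ by $\delta$ in $L^2$ changes the sum by only $O(\delta\sqrt d)$, however the changes are correlated with each other. We may therefore subtract from $Z_k$ its prediction from the remote past. What remains is a martingale plus a telescoping sum.

The three mixing theorems are then unnecessary, and one expansion replaces the remainder decomposition. Parts (a) and (c) lose the fourth-moment assumption, part (c) loses both restrictions on $\mu$, and part (b) is sharp.

Besides the ergodic theorem, the proof quotes one textbook result.

> **Martingale CLT** (Billingsley [1], Ibragimov [7]). If $(D_k)$ is a stationary ergodic sequence of square-integrable martingale differences, then $d^{-1/2}\sum_{k=1}^dD_k\Rightarrow\mathcal N(0,ED_1^2)$.

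Several ingredients are borrowed. Lemma 1 and its doubling argument are classical (see [8]); we include the proof. The telescoping device is Gordin's [5]. Peligrad and Wu [12] use a related idea for Fourier transforms, where averaging over the frequency plays the role of our independent factor. The use of nearly constant norms in high dimension goes back at least to [6].

## 2. Proof

We extend all stationary sequences to $k\in\mathbb Z$, which does not change $\rho$. Inner products and the Euclidean norm $|\cdot|$ involve coordinates $1,\dots,d$. The symbol $\|\cdot\|$ denotes the $L^2$ norm of a random variable.

### Step 1. Bounded covariance

**Lemma 1.** For an admissible sequence $Z$ there is a constant $K$ such that $E\langle x,Z\rangle^2\le K|x|^2$ for all $d$ and all $x\in\mathbb R^d$.

*Proof.* Let $\sigma=\|Z_0\|$ and $f_L(\omega)=L^{-1/2}\|\sum_{k=1}^Le^{ik\omega}Z_k\|$. In a sum of length $2L$, move the second half $q$ places to the right. This changes at most $2q$ terms, and the two halves now have correlation at most $\rho(q)$. Hence
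$$f_{2L}\le(1+\rho(q))f_L+2q\sigma L^{-1/2}.$$
Take $L=2^j$ and $q=2^{\lfloor j/4\rfloor}$. Both $\rho(q)$ and $qL^{-1/2}$ are summable in $j$, so $f_{2^j}(\omega)^2\le K$ uniformly in $j$ and $\omega$. Multiply by $|\sum_kx_ke^{ik\omega}|^2$ and average over $\omega\in[0,2\pi]$ to get
$$\sum_{k,l}x_kx_l\,(1-2^{-j}|k-l|)_+\,EZ_kZ_l\le K|x|^2.$$
Let $j\to\infty$. ∎

By conditioning, every random vector $H$ independent of $Z$ satisfies
$$E\langle H,Z\rangle^2\le K\,E|H|^2. \tag{1}$$

### Step 2. Inner products are Gaussian

**Lemma 2.** Let $Z_1,\dots,Z_N$ be independent admissible sequences, and let $G=\sum_{a<b}c_{ab}\langle Z_a,Z_b\rangle$ with fixed real coefficients. Then $EG^2/d$ has a finite limit $\tau^2$, and $G/\sqrt d\Rightarrow\mathcal N(0,\tau^2)$.

*Proof.* Each sequence is mixing in the ergodic-theoretic sense, because its coefficient $\rho_a(q)$ tends to zero. By independence the joint process is mixing (check this on product events), and so it is ergodic. Write $E_k$ for conditional expectation given all the sequences up to time $k$.

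Fix $q$ and put $H_{a,k}=E_{k-q}Z_{a,k}$. By independence, $H_{a,k}$ is a function of $(Z_{a,l})_{l\le k-q}$ alone. Since $\|H_{a,k}\|^2=EH_{a,k}Z_{a,k}$, we have $\|H_{a,k}\|\le\rho_a(q)\|Z_{a,0}\|$. Define
$$\eta_k=\sum_{a<b}c_{ab}(Z_{a,k}-H_{a,k})Z_{b,k},\qquad
g_k=\sum_{j=1}^qE_k\eta_{k+j},\qquad D_k=\eta_k+g_k-g_{k-1}.$$
These are stationary, ergodic and adapted. They are square-integrable because the two factors in each product are independent.

Each term of $\eta_k$ has mean zero given the past up to time $k-q$ and the whole of $Z_b$. Thus $E_{k-q}\eta_k=0$, and so $E_{k-1}D_k=E_{k-1}\eta_{k+q}=0$. The martingale CLT therefore applies to $(D_k)$, with variance $\tau_q^2=ED_1^2$.

Now
$$G-\sum_{k=1}^dD_k=\sum_{a<b}c_{ab}\langle H_a,Z_b\rangle+g_0-g_d.$$
By (1), the right side has $L^2$ norm at most $\delta_q\sqrt d+2\|g_0\|$, where $\delta_q=O(\max_a\rho_a(q))\to0$. Consequently
$$\limsup_d\Big|\frac{\|G\|}{\sqrt d}-\tau_q\Big|\le\delta_q,\qquad
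\limsup_d\big|Ee^{itG/\sqrt d}-e^{-t^2\tau_q^2/2}\big|\le|t|\delta_q.$$
Let $q\to\infty$. The first inequality shows that $\|G\|/\sqrt d$ and $\tau_q$ have a common finite limit $\tau$. The second then gives the Gaussian limit. ∎

Put $U_{ij}=W_j-V_i$. From now on let $G=\operatorname{Av}\langle U_{ij},U_{i'j'}\rangle$, that is,
$$G=\frac{2\sum_{i<i'}\langle V_i,V_{i'}\rangle}{m(m-1)}+\frac{2\sum_{j<j'}\langle W_j,W_{j'}\rangle}{n(n-1)}-\frac{2\sum_{i,j}\langle V_i,W_j\rangle}{mn}. \tag{2}$$
These inner products are uncorrelated, with variances $\operatorname{tr}\Sigma_1^2$, $\operatorname{tr}\Sigma_2^2$ and $\operatorname{tr}\Sigma_1\Sigma_2$. Hence $EG^2=\Gamma$. Since $\operatorname{tr}\Sigma_1^2\ge d\sigma_1^4$, Lemma 2 gives
$$\Gamma\asymp d,\qquad G/\sqrt\Gamma\Rightarrow\mathcal N(0,1). \tag{3}$$

### Step 3. Both statistics reduce to $M+G$

**Proof of (a).** We have the identity
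$$T_{CQ}=M+G+2\langle\mu,\overline W-\overline V\rangle. \tag{4}$$
The last term is centred and has variance at most $4\mu^\top(\Sigma_1+\Sigma_2)\mu=o(\Gamma)$. Now apply (3).

**Proof of (b).** Let $U,U'$ be fixed nonzero linear combinations of disjoint sets of the vectors $V_i,W_j$. Write $R=M+E|U|^2$ and $R'=M+E|U'|^2$. By Lemma 1 and (1),
$$\langle\mu,U\rangle=O_P(\sqrt M),\qquad\langle U,U'\rangle=O_P(\sqrt d),\qquad|U|^2=E|U|^2+O_P(\sqrt d).$$
For the last estimate, expand $|U|^2$, use (1) on the cross terms, and apply Lemma 1 with $x=(1,\dots,1)$ to the admissible sequences of centred squares. This is the only use of fourth moments.

It follows that $|\mu+U|^2=R+O_P(\sqrt R)=R(1+O_P(d^{-1/2}))$, and likewise for $U'$. Dividing $\langle\mu+U,\mu+U'\rangle$ by the two norms gives, for every sequence of shifts,
$$\sqrt{RR'}\,\langle S(\mu+U),S(\mu+U')\rangle=M+\langle U,U'\rangle+O_P(e_d),\qquad e_d=1+\sqrt M+\frac M{\sqrt d}. \tag{5}$$
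Take $U=U_{ij}$ and $U'=U_{i'j'}$, so that $R=R'=ds^2+M$, and average:
$$R\,T_{WMW}=M+G+O_P(e_d). \tag{6}$$
If $M=o(d)$ then $e_d=o(\sqrt d)$, and (3) proves the last assertion of (b).

Multiply (6) by $\theta=ds^2/R\le1$ to obtain
$$ds^2T_{WMW}-M=\theta G-M^2/R+O_P(\theta e_d).$$
If $M=O(d^{3/4})$, the right side is $G-M^2/R+o_P(\sqrt d)$, with $R\asymp d$. In this range, by (3), the standardized limit is $\mathcal N(0,1)$ exactly when $M^2=o(d^{3/2})$. For arbitrary $M$ we have $\theta M\le ds^2$, so $\theta e_d=O(\sqrt d)$. Convergence in law therefore forces $M^2/R=O(\sqrt d)$, which puts us in the range $M=O(d^{3/4})$.

**Proof of (c).** With second moments only, the ergodic theorem gives $|U|^2=E|U|^2+o_P(d)$, and so $|\mu+U|^2=R(1+o_P(1))$. The same division, together with (4), shows that both $T_{CQ}$ and $R\,T_{WMW}$ equal
$$M+G+o_P(M+\sqrt d).$$
If $c<\infty$, then $\theta\to1$, and both test statistics divided by $\sqrt\Gamma$ tend to $\mathcal N(c,1)$. If $c=\infty$, the test statistics are $M(1+o_P(1))$ and $\theta M(1+o_P(1))$. Since $\theta M\ge\frac12\min(M,ds^2)\gg\sqrt\Gamma$, both powers tend to 1. ∎

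This completes the proof of the theorem. The next section shows that the same two lemmas also give the companion results of [3].

## 3. Further consequences

### One sample

Let $X_i=\mu+V_i$ for $i\le m$. The sign statistic is the average of $\langle S(X_i),S(X_{i'})\rangle$ over distinct indices. The signed-rank statistic ($m\ge4$) is the average of $\langle S(X_i+X_j),S(X_{i'}+X_{j'})\rangle$ over distinct indices.

Use (5) with $U=V_i$ in the first case and $U=(V_i+V_j)/2$ in the second. In both cases, and for the one-sample mean statistic, $G$ becomes the average of $\langle V_i,V_{i'}\rangle$. The proof then applies unchanged with $\Gamma=2\operatorname{tr}\Sigma_1^2/(m(m-1))$, and with $s^2=\sigma_1^2$ and $s^2=\sigma_1^2/2$ respectively. This is [3, Theorem 2.3], with the same correction to the range of $M$.

### Random scales

Now let $X_i=\mu_1+V_i/P_i$ and $Y_j=\mu_2+W_j/Q_j$, where the $V_i,W_j$ have finite fourth moments. The scales are copies of positive nondegenerate variables $P$ and $Q$. They are independent of each other and of the sequences, as the conditioning in [3] also requires.

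The symbols $\sigma_a,\Sigma_a,\Gamma$ still refer to $V_i$ and $W_j$. Let $\Gamma^*$ be $\Gamma$ computed from the covariance matrices of $X_i$ and $Y_j$, when these exist.

**Corollary** (cf. [3, Theorems 3.1 and 3.2]).

1. There are functions $S_1,S_2,S_3$ of the scales and of $d$ such that $(dT_{WMW}-MS_1)/\sqrt{S_2}\Rightarrow\mathcal N(0,1)$ if $M=o(d^{3/4})$, and $(T_{CQ}-M)/\sqrt{S_3}\Rightarrow\mathcal N(0,1)$ under the hypothesis of (a).
2. Suppose that $EP$, $EQ$, $EP^{-2}$ and $EQ^{-2}$ are finite, and that $M/\sqrt d\to\kappa<\infty$, where $\mu$ and $\kappa$ may depend on $m,n$. Then there are nonrandom $\psi_1,\psi_2$ such that $(dT_{WMW}-M\psi_1)/\sqrt{\psi_2}$ and $(T_{CQ}-M)/\sqrt{\Gamma^*}$ tend in law to $\mathcal N(0,1)$ as first $d\to\infty$ and then $m,n\to\infty$.
3. Suppose also that $Y_1$ is distributed as $X_1+\mu$, and that $M/\sqrt{\Gamma^*}\to c\in(0,\infty)$ in this iterated limit. Then the rank test has strictly greater limiting power.

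We use the classical two-sample U-statistic CLT [9]. If the kernel is square-integrable and both first-order projections are nonconstant, then the variance tends to zero and the standardized statistic tends to $\mathcal N(0,1)$ as $m,n\to\infty$.

*Proof of 1.* Condition on the scales, and put
$$U_{ij}=W_j/Q_j-V_i/P_i,\qquad h_{ij}=(\sigma_1^2P_i^{-2}+\sigma_2^2Q_j^{-2})^{-1/2}.$$
Since $M^2/d=o(\sqrt d)$, formula (5) gives
$$dT_{WMW}=MS_1+G_h+o_P(\sqrt d),$$
where $S_1=\operatorname{Av}h_{ij}h_{i'j'}$ and $G_h=\operatorname{Av}h_{ij}h_{i'j'}\langle U_{ij},U_{i'j'}\rangle$.

Write $a_{ij}=h_{ij}/P_i$ and $b_{ij}=h_{ij}/Q_j$. Then $G_h$ is the sum (2) with its three kinds of terms multiplied by the positive weights
$$\operatorname*{Av}_{j\ne j'}a_{ij}a_{i'j'},\qquad
\operatorname*{Av}_{i\ne i'}b_{ij}b_{i'j'},\qquad
\operatorname*{Av}_{i':\,i'\ne i}\ \operatorname*{Av}_{j':\,j'\ne j}a_{ij'}b_{i'j}. \tag{7}$$
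Its conditional variance $S_2$ is therefore $\Gamma$ with each of the three terms multiplied by the mean square of the corresponding weights. In particular $S_2\asymp d$, and Lemma 2 gives the conditional limit.

For $T_{CQ}$, use (4) for the scaled vectors, and let $S_3$ be the same variance with $h_{ij}$ replaced by 1. Bounded convergence removes the conditioning.

*Proof of 2.* The $a_{ij}$ and $b_{ij}$ are bounded. Put $\bar a_i=E(a_{ij}\mid P_i)$, $\bar b_j=E(b_{ij}\mid Q_j)$, $A=E\bar a_1^2$ and $B=E\bar b_1^2$. By the law of large numbers, the weights (7) differ from $\bar a_i\bar a_{i'}$, $\bar b_j\bar b_{j'}$ and $\bar a_i\bar b_j$ by $o(1)$ in $L^2$ as $m,n\to\infty$. Their mean squares thus tend in probability to $A^2$, $B^2$ and $AB$.

Let $\psi_0$ be $\Gamma$ with these three multipliers. Then $S_2/\psi_0\to1$ in probability, uniformly in $d$. Likewise $S_3/\Gamma^*\to1$, by the law of large numbers for $P_i^{-2}$ and $Q_j^{-2}$. The inner limits in $d$ exist because each trace divided by $d$ converges, by Lemma 2. This proves the claim for $T_{CQ}$.

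The variable $S_1$ is a two-sample U-statistic. Its kernel is square-integrable because $h_{ij}^2\le P_iQ_j/(2\sigma_1\sigma_2)$. Its projections are nonconstant because $h_{ij}$ is strictly increasing in both scales. Set
$$\psi_1=ES_1=(Eh_{11})^2,\qquad\psi_2=\psi_0+M^2\operatorname{Var}S_1.$$
(The proof in [3] omits the last term, which is negligible in the setting of part 3.) As $d\to\infty$, part 1 gives
$$(dT_{WMW}-M\psi_1)/\sqrt d\Rightarrow\kappa(S_1-\psi_1)+\big(\lim_dS_2/d\big)^{1/2}\xi,$$
where $\xi\sim\mathcal N(0,1)$ is independent of the scales. After division by $(\lim_d\psi_2/d)^{1/2}$, the right side is $t\zeta+\sqrt{1-t^2}\,\xi+o_P(1)$ as $m,n\to\infty$. Here $t=t_{m,n}\in[0,1]$ is nonrandom and $\zeta$ is the standardized $S_1$. By the U-statistic CLT this tends to $\mathcal N(0,1)$.

*Proof of 3.* We may represent the data so that $(W_1,Q)$ is distributed as $(V_1,P)$. Then $\psi_0=A^2\Gamma$ and $\Gamma^*=(EP^{-2})^2\Gamma$. Also $\psi_2/\psi_0\to1$, since $\operatorname{Var}S_1\to0$. The tests reject when $T_{CQ}>z_\alpha\sqrt{\Gamma^*}$ and when $dT_{WMW}>z_\alpha\sqrt{\psi_0}$. By part 2, their limiting powers are $\Phi(c-z_\alpha)$ and $\Phi(\lambda c-z_\alpha)$, where
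$$\lambda=(Eh_{11})^2\,EP^{-2}/A.$$
Jensen's inequality gives $(Eh_{11})^2>1/Eh_{11}^{-2}=1/(2\sigma_1^2EP^{-2})$. It also gives $A\le Ea_{11}^2=1/(2\sigma_1^2)$, where we used symmetry and $a_{11}^2+b_{11}^2=\sigma_1^{-2}$. Hence $\lambda>1$. ∎
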